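\documentclass[10pt,english,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Long-range seed dispersal binds vegetation patches into stable clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andean tussocks and cushions have been modelled as localized solutions of an integro-differential equation with Gaussian kernels. The evidence for states with several patches was numerical, and later studies of a weak-gradient approximation concluded that patches always repel and cannot form stable clusters. We prove that the full equation has stationary, nonlinearly stable clusters of arbitrarily many patches, on the line and in the plane, when the feedbacks are strong and seeds travel rarely but far. The seed diffusivity may have any positive value. Each cluster is held together by its own seed rain. In the plane, the number of different stable clusters that can coexist grows at least exponentially with their size. We also derive the distance between neighbouring patches. It follows a square-root-logarithm law in the dispersal parameters and differs from the Turing wavelength.
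\end{abstract}

\maketitle

\section{Introduction}

In many drylands and high steppes, plants grow in compact patches separated by bare soil. According to the interaction--redistribution theory \cite{LL,LBCL}, shelter by close neighbours and root competition with distant ones suffice to create such mosaics in a uniform environment. Couteron et al.\ \cite{C} applied this theory to the clonal plants of the Bolivian altiplano. Their simulations produced one, two or several patches at the same parameter values, and they estimated the distance between patches by the Turing wavelength.

Later work put the states with several patches in doubt. Berr\'ios-Caro et al.\ \cite{BC} and Tlidi et al.\ \cite{T} computed the interaction of distant patches in the partial differential equation that approximates the model for weak gradients. They found it always repulsive and concluded that bound states are excluded. Clustered patches have since been attributed to inhomogeneous environments \cite{PR}. Rigorous results on localized vegetation are available for reaction--diffusion systems \cite{J,H,By}. Recent analyses of other kernel models treat persistence and periodic patterns \cite{Ta,Cl}. We know of no proof that the equation of \cite{C} has a stable state with more than one patch.

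Here we give such a proof, without a gradient expansion. Seeds that travel far produce a rain which is heaviest at the centre of a group of patches. This rain acts most strongly at the rim of a patch, where growth and death nearly cancel, and so draws every patch inwards. Root competition stops the approach at a definite distance. We show that this balance yields stable chains of any length, stable triangular and hexagonal clusters of any size, and exponentially many stable clusters with vacancies.

Several tools are borrowed. The isolated patch is obtained by the steep-response method of neural field theory \cite{A,KA,DH,O}. The clusters are built by Lyapunov--Schmidt reduction, as are the spike clusters of Wei, Winter and Yang \cite{WWY} (see also \cite{KW}). In \cite{WWY} the confinement comes from an imposed inhomogeneity, whereas here the vegetation generates it. The cluster shapes are related to the second-moment packing problem of Graham and Sloane \cite{GS}, and we test them with positive stresses, as in tensegrity theory \cite{RW}.

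\section{Mean-field model and its stationary states}

The biomass density $b(x,t)$, with $x\in\mathbb R^d$ and $d=1$ or $2$, obeys \cite{C}
\begin{equation}\label{model}
\partial_tb=b(1-b)e^{\xi_fK_f*b}-\mu b\,e^{\xi_cK_c*b}+D(K_s*b-b).
\end{equation}
The kernels of facilitation, competition and seed dispersal are the Gaussians $(\pi L^2)^{-d/2}e^{-|x|^2/L^2}$ with $L=L_f$, $L_c$ and $\ell$. We take $L_c=1$ as the unit of length and put
\[
W=\xi_fK_f-\xi_cK_c .
\]
Throughout, $L_f<1$, $W(0)>0$, and $\mu>1$, so that bare soil is stable. As a function of the radius, $W$ is positive with $W'<0$ up to its only zero $r_0$, and negative afterwards. It increases strictly beyond its minimum point $r_*$.

With
\[
u=\xi_fK_f*b,\qquad s=DK_s*b,\qquad h=1-\mu e^{-W*b}-De^{-u},\qquad \eta=se^{-u},
\]
Eq.~(\ref{model}) reads $\partial_tb=e^u[b(h-b)+\eta]$. We call $s$ the seed rain. Stationary states are given by the fixed points of
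\[
\Phi(b)=B(h,\eta)=\tfrac12(h+q),\qquad q=\sqrt{h^2+4\eta}.
\]
The partial derivatives of $B$ are $B_h=B/q$ and $B_\eta=1/q$. At a fixed point, the linearization of (\ref{model}) is
\begin{equation}\label{lin}
\mathcal L=-a\,(I-\Phi'(b)),\qquad a=e^uq .
\end{equation}

Distant patches cannot be bound without dispersal.

\medskip\noindent\textbf{Proposition 1.} \emph{For $D=0$, no stationary state is a sum $b^{(1)}+b^{(2)}$ of nonzero, nonnegative, continuous functions whose compact supports are separated by a strip of width greater than $r_*$.}

\smallskip\noindent\textit{Proof.} Let $\partial$ be the derivative across the strip. Where $b^{(1)}>0$ we have $W*b=\log\mu-\log(1-b^{(1)})$. Hence $b^{(1)}\partial W*b=-\partial[b^{(1)}+\log(1-b^{(1)})]$ has integral zero. The self-interaction $\int b^{(1)}\partial W*b^{(1)}$ vanishes because $\partial W$ is odd. The cross term does not vanish, because $W'>0$ at all distances involved. This is a contradiction. $\square$

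\section{Reference patch and parameter assessment}

The building block is an isolated patch without dispersal. We call a radial solution of
\[
b_0=\max(h_0,0),\qquad h_0=1-\mu e^{-W*b_0}
\]
a \emph{regular patch} if it has the following two properties.

(P1) For some $\rho>0$, $h_0$ is positive in $\Omega=\{|x|<\rho\}$, negative for $|x|>\rho$, and $h_0'(\rho)<0$.

(P2) The form $Q(g)=\int_\Omega|g|^2/(1-b_0)-\int_\Omega\bar g\,W*g$ is nonnegative on $L^2(\Omega)$, and vanishes only on the translation modes $\zeta\cdot\nabla b_0$.

\medskip\noindent\textbf{Proposition 2.} \emph{Write $\xi_{f,c}=\beta\alpha_{f,c}$ and $\mu=e^{\beta\theta}$. Assume}
\begin{equation}\label{ratio}
\alpha_f/\alpha_c>(L_f/L_c)^d,\qquad\text{and also}\quad \alpha_f/\alpha_c<L_c/L_f\quad\text{if }d=2 .
\end{equation}
\emph{There is a nonempty open interval of values $\theta>0$ for each of which a regular patch exists for all large $\beta$.}

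\smallskip
The ratios in \cite{C} satisfy (\ref{ratio}). They are $\xi_f/\xi_c=5/2$ with $L_c/L_f=4$ in the simulations, and $9.1/5.8$ with $L_c/L_f\ge8/3$ in the field estimates. We prove the proposition in three steps.

\medskip\textit{Radius of the limiting patch:} Let $w=W/\beta$, $P=w*\one_{|x|<\varrho}$ and $\theta(\varrho)=P(\varrho)$. Let $w_n$ be the eigenvalues of convolution with $w$ on the set $|x|=\varrho$. For $d=1$ they are $w_{0,1}=w(0)\pm w(2\varrho)$. For $d=2$, with $z_{f,c}=2\varrho^2/L_{f,c}^2$,
\[
w_n=\varrho\int_0^{2\pi}w(2\varrho\sin\tfrac t2)\cos nt\,dt
=2\varrho\Big[\frac{\alpha_f}{L_f^2}e^{-z_f}I_n(z_f)-\frac{\alpha_c}{L_c^2}e^{-z_c}I_n(z_c)\Big].
\]
The divergence theorem gives $P'(\varrho)=-w_1$, so $\theta'=w_0-w_1$. This is positive for small $\varrho$. It is negative for large $\varrho$, since $\theta'=2w(2\varrho)$ for $d=1$ and $\varrho^2\theta'\to(\alpha_fL_f-\alpha_cL_c)/(4\sqrt\pi)$ for $d=2$. At $\varrho_*=\inf\{\varrho:\theta'<0\}$ we therefore have $\theta>0$ and $w_0=w_1$.

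For $d=1$, $\varrho_*=r_0/2$ and $w_1=w(0)>0$ there. For $d=2$ and $\varrho=\varrho_*$, the function $w(2\varrho\sin\frac t2)(1-\cos t)$ has integral zero on $(0,\pi)$ and changes sign once, from positive to negative. Multiplying it by the decreasing function $2(1+\cos t)$ shows that $w_0>w_2$. By the Bessel recurrence,
\[
w_{n-1}-w_{n+1}=n[A_fI_n(z_f)-A_cI_n(z_c)],
\]
with $A_{f,c}>0$ independent of $n$. The ratio $I_n(z_f)/I_n(z_c)$ increases with $n$, because $I_{n+1}/I_n$ is an increasing function \cite{Am}. Thus $w_0>w_2$ implies $w_{n-1}>w_{n+1}$ for all $n\ge1$, and then $w_1>0$ since $w_n\to0$.

In both dimensions, every $\varrho$ near $\varrho_*$ with $\theta'(\varrho)<0$ therefore satisfies
\begin{equation}\label{gap}
\theta>0,\qquad w_1>0,\qquad \sup_{n\ne1}w_n<w_1 .
\end{equation}

\textit{Profile of the limiting patch:} We show that, for $\varrho$ near $\varrho_*$, $P-\theta$ is positive for $r<\varrho$ and negative for $r>\varrho$. The facilitative and competitive parts of $-P'(r)$ are positive multiples of $r^{1-d/2}e^{-r^2/L^2}I_{d/2}(2\varrho r/L^2)$. Recall that $I_\nu(z)\propto z^\nu\prod_k(1+z^2/j_{\nu,k}^2)$. The logarithm of the ratio of the two parts is thus an affine function of $r^2$ plus
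\[
\sum_k\log\frac{1+A_kr^2}{1+A_k'r^2},\qquad A_k>A_k'>0 .
\]
It is concave in $r^2$, so $\{r:P'(r)<0\}$ is an interval containing $\varrho$. As $P(\infty)=0<\theta$, it suffices to prove $P(0)>\theta$ at $\varrho=\varrho_*$.

If $\varrho_*\le r_0$, then $\Delta P(0)$ is a positive multiple of $w'(\varrho_*)<0$. The interval starts at $0$, and the claim follows. Otherwise $d=2$. Polar coordinates about a point of the rim, with $r=2\varrho\sin t$, give
\[
P(0)-\theta=\int_0^{2\varrho}w(r)\,g(t)\,r\,dr,\qquad
0=\theta'=\frac2\varrho\int_0^{2\varrho}w(r)\tan t\;r\,dr .
\]
Here $g=\pi+2t$ for $r<\varrho$ and $g=2t-\pi<0$ for $r>\varrho$. Since $(\pi+2t)\cot t$ decreases and $r_0<\varrho$, there is $A>0$ such that $g-A\tan t$ has the sign of $w$ everywhere. Hence $P(0)>\theta$.

\medskip\textit{Finite feedback strength:} Choose an open interval of radii near $\varrho_*$ on which $\theta'<0$, and fix $\varrho$ in it. Put $f_\beta(t)=\max(1-e^{-\beta t},0)$. Consider the map $v\mapsto w*f_\beta(v-\theta)$ near $P$ in $C_b^1(\mathbb R^d)$. The image of $P$ tends to $P$ as $\beta\to\infty$.

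Let $\beta\to\infty$ and $v\to P$. Using $v-\theta$ as radial coordinate near the rim, we see that $f_\beta'(v-\theta)\,dx$ converges weakly to $dS/w_1$ on $|x|=\varrho$. The unit ball of $C_b^1$ is equicontinuous, so the derivative of the map converges in operator norm to
\[
g\mapsto w_1^{-1}\int_{|y|=\varrho}w(\cdot-y)g(y)\,dS .
\]
The nonzero eigenvalues of this compact operator are the $w_n/w_1$. By (\ref{gap}), $1$ is not an eigenvalue on radial functions. The contraction principle then gives radial fixed points $v_\beta\to P$, and $b_0=f_\beta(v_\beta-\theta)$ satisfies (P1).

Let $\chi=(1-b_0)\one_\Omega$. The derivative at $v_\beta$ is $g\mapsto W*(\chi g)$. By norm convergence and (\ref{gap}), it has exactly $d$ eigenvalues near $1$, counted with multiplicity, and all others have real part below $1$. Translation invariance makes those $d$ eigenvalues equal to $1$. The self-adjoint operator $g\mapsto\sqrt\chi\,W*(\sqrt\chi\,g)$ has the same nonzero eigenvalues and multiplicities. This gives (P2). $\square$

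\section{Clustering of localized vegetation patches}

A \emph{packing} is a set of points $p_1,\dots,p_N$ at mutual distances at least $1$. Pairs at distance exactly $1$ are \emph{contacts}, written $i\sim j$. A displacement $y=(y_j)$ stretches a contact, to first order, by
\[
\sigma_{ij}(y)=(p_i-p_j)\cdot(y_i-y_j).
\]
It is \emph{rigid} if $y_j=t+\varpi Jp_j$, where $J$ is the rotation by a right angle and $\varpi=0$ on the line. A packing is \emph{admissible} if it meets two conditions.

(A1) It is invariant under a group $G$, which is $\{\pm1\}$ for $d=1$, and a dihedral group with at least two mirror lines through the origin for $d=2$.

(A2) If $\sigma_{ij}(y)\ge0$ for all contacts and $\sum p_j\cdot y_j\le0$, then $y$ is rigid.

Condition (A2) says that every allowed deformation increases the second moment $\sum|p_j|^2$ to first order.

\medskip\noindent\textbf{Theorem.} \emph{Fix $\xi_f,\xi_c,L_f,\mu$ for which a regular patch $b_0$ exists. Fix an admissible packing and $\gamma\in(0,\frac12)$. For all sufficiently large $\ell$ and all $D$ with}
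\begin{equation}\label{regime}
\ell^{-1/\gamma}\le D\le\ell^{-1-\gamma},
\end{equation}
\emph{Eq.~(\ref{model}) has a smooth, exponentially localized stationary solution $0<b<1$ with the following properties.}

(a) \emph{As $\ell\to\infty$, $\sup_x|b-\sum_jb_0(x-x_j)|\to0$, where $x_j=Rp_j+O(1/R)$ and}
\begin{equation}\label{spacing}
R=2\rho+\sqrt{\log(\ell^{d+2}/D)}+o(1).
\end{equation}

(b) \emph{Every solution that starts sufficiently close to $b$ in the supremum norm stays close to it, and converges exponentially fast to a translated and rotated copy of $b$.}

\smallskip
The range (\ref{regime}) includes the limit $\ell\to\infty$ at any fixed positive diffusivity $D\ell^2/4$.

\medskip\noindent\textbf{Proposition 3.} \emph{The following packings, centred at the origin, are admissible: on the line, $N$ points with unit spacing, for every $N\ge1$; in the plane, a point, a pair in contact, and every filled equilateral triangle or regular hexagon bounded by rows of the unit triangular lattice. Moreover, for some $c>0$ and all large $n$, the hexagon with $n$ rings has at least $2^{cn^2}$ pairwise non-congruent admissible subsets.}

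\smallskip
The theorem applies to any finite family of packings at once. For each large $M$ there are thus parameter values at which at least $e^{c'M}$ non-congruent stable planar clusters of at most $M$ patches coexist, with $c'>0$ an absolute constant. We prove Proposition 3 first and then the theorem.

\medskip\textit{Shapes of the clusters:} Consider a row of $k$ consecutive points with unit direction $e$, centred so that $\sum p_i\cdot e=0$. Summation by parts gives
\[
\sum_{i=1}^k(p_i\cdot e)(y_i\cdot e)=\sum_{i=1}^{k-1}\tfrac12\,i(k-i)\,\sigma_{i,i+1}.
\]
This settles the chains and the pair. In a triangle or hexagon all lattice rows are centred, and $p\cdot y=\frac23\sum_e(p\cdot e)(y\cdot e)$, summed over the three lattice directions. Hence
\begin{equation}\label{stress}
\sum_jp_j\cdot y_j=\sum_{\rm contacts}t_{ij}\sigma_{ij},
\end{equation}
where the weights $t_{ij}$ are the positive numbers $i(k-i)/3$ of each row. The inequalities in (A2) then force all $\sigma_{ij}$ to vanish. Triangles connected through common sides move rigidly together, so $y$ is rigid.

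Now fix a small $\vartheta>0$ and take $n$ large. Remove from the hexagon a set $Z$ of points of the sublattice of spacing $4$. Let $Z$ lie in $|x|\le\vartheta n$ and be invariant under the twelve symmetries of the hexagon. There are at least $2^{cn^2}$ choices. They give non-congruent packings, since a congruence must preserve the hexagon. Let $y$ be a displacement of the remaining points with all $\sigma_{ij}\ge0$. Let $S$ be the sum of the $\sigma_{ij}$ in the disc $|x|\le2\vartheta n$, where $t_{ij}=\frac13n^2(1+O(\vartheta))$.

The $18$ points in the first two rings around a vacancy form a rigid annulus of triangles. On them, $y$ differs from a rigid displacement by at most a constant times the sum of their $\sigma_{ij}$. Extend $y$ to the vacancy by this rigid displacement. The restored contacts then satisfy $\sum|\sigma_{ij}|\le CS$.

For any displacement, the stretches of the six spokes of a lattice wheel have the same sum as the stretches of its six rim edges. Around each vacancy this sum is nonnegative. The restored contacts therefore contribute at least $-C\vartheta n^2S$ to the right side of (\ref{stress}).

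To bound $\sum_{p\in Z}p\cdot y_p$, pair each $p$ with its mirror image $p'$ in the same row of direction $e$. The term $(p\cdot e)\,e\cdot(y_p-y_{p'})$ is at most $\vartheta n$ times the sum of the $|\sigma_{ij}|$ between $p$ and $p'$. A row contains at most $\vartheta n$ pairs, so the total is $O(\vartheta^2n^2S)$. For small $\vartheta$, the remaining points and contacts thus satisfy $\sum p_j\cdot y_j\ge\frac12\sum t_{ij}\sigma_{ij}$. The remaining triangles are still connected through common sides, so (A2) holds. $\square$

\medskip\textit{Scales and pair potential:} In the proof of the theorem, $C$ and $c$ denote positive constants independent of $\ell$ and $D$, which may change from line to line. Limits refer to $\ell\to\infty$, uniformly in (\ref{regime}). The seed rain and its curvature have the scales $\varepsilon=D\ell^{-d}$ and $\delta=D\ell^{-d-2}$. By (\ref{regime}),
\begin{equation}\label{scales}
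\varepsilon^2\le\ell^{-\gamma}\delta,\qquad D\varepsilon/\ell\le\delta,\qquad \log(1/\varepsilon)\asymp\log\ell .
\end{equation}
Put $V=-W*b_0*b_0$. The function $b_0*b_0$ is positive for $|x|<2\rho$ and zero elsewhere. Differentiating the Gaussians under the integral gives, as $r\to\infty$,
\[
\log V=-(r-2\rho+o(1))^2,\qquad V'=-(2r+O(1))V,\qquad V''=(4r^2+O(r))V .
\]
Let $m=\pi^{-d/2}N\int b_0$, and let $u_0$ be the value of $\xi_fK_f*b_0$ on $\partial\Omega$. Define $R$ as the large root of
\begin{equation}\label{defR}
-V'(R)=\kappa R,\qquad \kappa=2m|\Omega|e^{-u_0}\,\delta\log(1/\varepsilon).
\end{equation}
Then $V(R)\asymp\kappa$. This gives (\ref{spacing}), and also $e^{-R^2+O(R)}=\delta\ell^{o(1)}$.

Set $x_j=Rp_j+y_j/(2R)$, with $y$ in a fixed bounded set. For a contact, $|x_i-x_j|=R+\sigma_{ij}/(2R)+O(R^{-3})$. At this distance
\begin{equation}\label{contact}
V'=-\kappa R\,(e^{-\sigma_{ij}}+o(1)),\qquad V''=2\kappa R^2(e^{-\sigma_{ij}}+o(1)).
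\end{equation}
For all other pairs, $V'$ and $V''$ are $O(\delta\ell^{-c})$.

\medskip\textit{Superposition of patches:} Put $\psi=\nabla W*b_0$ and $z=xb_0$. Then $\chi\psi=\nabla b_0$. On $\partial\Omega$ we have $\psi=-|h_0'(\rho)|\,\mathbf n$, with $\mathbf n$ the outer normal. Let $b_j,h_j,\chi_j,\psi_j,z_j,\Omega_j$ be the translates of $b_0,h_0,\chi,\psi,z,\Omega$ to $x_j$, and let $b_*=\sum b_j$. For all $f\in L^1$,
\begin{equation}\label{adj}
\int\psi_j\,(f-\chi_jW*f)=0 .
\end{equation}
For each $g\in L^1$ there is a unique pair $(f,\Gamma)$ with
\begin{equation}\label{border}
f-\chi_jW*f-\Gamma\cdot\nabla b_j=g,\qquad\int z_jf=0,\qquad\text{and it satisfies}\quad\|f\|_1+|\Gamma|\le C\|g\|_1 .
\end{equation}
Indeed, this problem is Fredholm of index zero. Suppose $g=0$. Since $\int\psi\otimes\nabla b_0=n_0I$ with $n_0>0$, (\ref{adj}) gives $\Gamma=0$. By (P2), $f$ is a translation mode. It vanishes because $\int z\otimes\nabla b_0=-\frac12(\int b_0^2)I$.

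Let $U_j$ be the ball of radius $\rho+2$ centred at $Rp_j$ or at $x_j$; the estimates below hold for either choice. Write $U=\bigcup U_j$ and
\[
f^j=\one_{U_j}f,\qquad [f]=|K_f*f|+|K_c*f|,\qquad \|f\|=\|f\|_{L^1(U)}+\ell^d\|f\|_{L^\infty(U^c)} .
\]
For $K=K_f$ or $K_c$ we have $\|K*f\|_{C^1}\le C\|f\|$, and $K*f=K*f^j+O(\ell^{-c}\|f\|)$ on $U_j$. Also $|D\nabla^kK_s*f|\le C\varepsilon\ell^{-k}\|f\|$ for $k\le2$.

Suppose that $\tau=\|b-b_*\|+\ell^{-c}$ is small. Then $h=h_j+O(\tau)$ in $C^1(U_j)$, $\eta\asymp\varepsilon$ on $U$, and $|\eta|\le C\varepsilon$ everywhere. At distance at least $\rho+1$ from all the $x_j$ we have $h\le-c$, and hence $|\Phi(b)|\le C\varepsilon$.

By (P1), $h$ can serve as radial coordinate near $\partial\Omega_j$. We have $|B_h-\one_{h>0}|\le2\eta/q^2$ on $U$, and $\int_0^t(h^2+C\varepsilon)^{-1/2}dh=\frac12\log(1/\varepsilon)+O(1)$ for fixed $t>0$. It follows that
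\begin{equation}\label{edge1}
\|B_h-\one_{\Omega_j}\|_{L^1(U_j)}\le C\tau,\qquad\int_{U_j}\frac{dx}q\le C\log\ell .
\end{equation}
If $\tau\to0$, the same facts give the weak limits, on $U_j$ recentred at $x_j$,
\begin{equation}\label{edge2}
\frac{dx}{q\log(1/\varepsilon)}\rightharpoonup\frac{dS_{\partial\Omega}}{|h_0'(\rho)|},\qquad
\frac{B_h\,dx}{q\log(1/\varepsilon)}\rightharpoonup\frac{dS_{\partial\Omega}}{2|h_0'(\rho)|}.
\end{equation}
Differentiation of $\Phi$ gives
\begin{align}
\Phi'(b)f&=B_h\big\{(1-h_j)W*f+O(\tau[f])\big\}+q^{-1}O\big(|DK_s*f|+\varepsilon[f]\big)&&\text{on }U_j,\label{in}\\
|\Phi'(b)f|&\le C\varepsilon[f]+C|DK_s*f|\le C\varepsilon\|f\|&&\text{outside }U.\label{out}
\end{align}
Consequently $\Phi'(b)=T+O(\tau)$ in the operator norm of $\|\cdot\|$, where $Tf=\sum_j\chi_jW*f^j$. Moreover $\|\Phi(b_*)-b_*\|=O(\ell^{-c})$, because $|B-\max(h,0)|\le\sqrt\eta$ on $U$. By (\ref{border}) and the contraction principle, the problem
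\begin{equation}\label{proj}
b=\Phi(b)+\sum_j\Gamma_j\cdot\nabla b_j,\qquad\int z_jb=0\quad(1\le j\le N)
\end{equation}
has a unique solution near $b_*$, and $\|b-b_*\|=O(\ell^{-c})$.

With the balls centred at the fixed points $Rp_j$, this construction shows that $\Gamma$ is continuous in $y$. We restrict $y$ to the space $\mathcal Y$ of $G$-equivariant displacements. By uniqueness, $b$ is then $G$-invariant and $\Gamma\in\mathcal Y$. From now on $U_j$ is centred at $x_j$.

Symmetry gives $\nabla s(0)=0$. Also $|\nabla^2s|\le C\delta$ everywhere, and the Hessian is $\nabla^2s=-2m\delta(I+o(1))$ for $|x|\le CR$. Therefore
\begin{equation}\label{rain}
|\nabla s(x)|\le C\delta|x|\quad\text{for all }x,\qquad \nabla s(x)=-2m\delta\,(x+o(R))\quad\text{for }|x|\le CR .
\end{equation}

\textit{Sparse cover between the patches:} The seedlings between the patches have density of order $\varepsilon$, which is much larger than the forces we must compute. The next lemma controls their effect.

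\medskip\noindent\textbf{Lemma.} \emph{Let $E$ be a union of at most $2N$ balls of radius $\rho+2$, with centres at distance at least $R-1$ from $x_j$. Suppose that $\|f\|_{L^1(E)}\le C$ and $\|f^j\|_1\le X$. Suppose also that, outside $E\cup U_j$,}
\[
|f|\le C\varepsilon\qquad\text{and}\qquad|f|\le C\varepsilon([f]+X)+C\delta R\,(1+|x-x_j|^2).
\]
\emph{Then on $U_j$, for $K=K_f$ and $K=K_c$,}
\[
K*f=K*f^j+K*(\one_Ef)+O(\delta R+\varepsilon X),\qquad|K*(\one_Ef)|\le\delta\ell^{o(1)}\|f\|_{L^1(E)} .
\]

\noindent\textit{Proof.} Both kernels are at most $Ce^{-|x|^2}$, which gives the last inequality. With $|f|\le C\varepsilon$ it also gives $[f]\le C(X+\varepsilon+e^{-{\rm dist}(x,E)^2})$ everywhere. Insert this in the second bound on $f$. For $x'\in U_j$ we have $|x'-x|^2+{\rm dist}(x,E)^2\ge R^2/2-CR$. The region outside $E\cup U_j$ therefore contributes at most
\[
C\big(\varepsilon X+\varepsilon^2+\varepsilon e^{-R^2/2+CR}+\delta R\big)
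\]
to $K*f(x')$. The two middle terms are $O(\delta)$ by (\ref{scales}). $\square$

\medskip\textit{Balance of forces:} Fix $j$, and let a tilde denote the reflection $x\mapsto2x_j-x$. Put $f=b-\tilde b$ and $X=\|f^j\|_1$. Let $E$ consist of the other balls $U_i$ and their reflections. The mean value theorem and (\ref{rain}) show that $f$ satisfies the hypotheses of the Lemma. On $U_j$,
\[
f=\bar B_h(h-\tilde h)+\bar B_\eta(\eta-\tilde\eta)+2\Gamma_j\cdot\nabla b_j .
\]
The bars denote averages along the segment from $(h,\eta)$ to $(\tilde h,\tilde\eta)$. Estimates (\ref{edge1}) and (\ref{edge2}) hold uniformly along this segment, because $\tilde h_j=h_j$. Furthermore,
\[
h-\tilde h=(1-h_j)W*f+O(\ell^{-c}[f]),\qquad\eta-\tilde\eta=e^{-u}(s-\tilde s)+O(\varepsilon[f]).
\]
In $L^1(E)$ we have $f=\sum_{i\ne j}(b_i-\tilde b_i)+O(\ell^{-c})$. The Lemma now gives, with the error measured in $L^1(U_j)$,
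\begin{equation}\label{odd}
f^j-\chi_jW*f^j-2\Gamma_j\cdot\nabla b_j=\chi_j\sum_{i\ne j}W*(b_i-\tilde b_i)+\bar B_\eta e^{-u}(s-\tilde s)+O(\delta R+\ell^{-c}X).
\end{equation}
By (\ref{rain}), $s-\tilde s=-4m\delta\,\{x_j\cdot(x-x_j)+o(R)\}$ on $U_j$. Since $\int z_jf=0$, (\ref{border}) yields $X\le\delta\ell^{o(1)}$. The error in (\ref{odd}) is thus $O(\delta R)=o(\kappa R)$.

Integrate (\ref{odd}) against $\psi_j$. The first term on the right gives $2\sum_i\nabla V(x_j-x_i)$. By (\ref{edge2}) and the identity $\rho\int_{\partial\Omega}\mathbf n\otimes\mathbf n\,dS=|\Omega|I$, the second gives $2\kappa x_j+o(\kappa R)$. Hence
\begin{equation}\label{force}
-n_0\Gamma_j=\sum_{i\ne j}\nabla V(x_j-x_i)+\kappa x_j+o(\kappa R).
\end{equation}
By (\ref{contact}), this means that
\[
-\frac{n_0}{\kappa R}\,\Gamma=\nabla\mathcal E(y)+o(1),\qquad\mathcal E(y)=\sum_{\rm contacts}e^{-\sigma_{ij}(y)}+\sum_jp_j\cdot y_j .
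\]
By (A1), $\mathcal Y$ contains no nonzero rigid displacement. By (A2), $\mathcal E$ is then strictly convex on $\mathcal Y$ and tends to $+\infty$ along every ray. It has a minimum point $y_*$, and $\nabla\mathcal E\cdot(y-y_*)>0$ on the unit sphere around $y_*$. For large $\ell$, Brouwer's theorem gives a point inside this sphere where $\Gamma=0$. If $N=1$, then $\mathcal Y=\{0\}$ and $\Gamma=0$ at once, and $b$ is radial by uniqueness.

We have found a bounded solution of $b=\Phi(b)$. It is smooth, positive on $U$, and uniformly close to $b_*$. Outside $U$, $b=2\eta/(q-h)$ equals $K_s*b$ times a factor in $(0,CD]$. The supremum of the negative part of $b$ is therefore at most $CD$ times itself, so $b\ge0$, and then $b>0$. Also $b<1$, because $\eta<1-h$. Iterating $b\le\one_U+\frac12K_s*b$ shows that $b$ decays exponentially. By $b=\Phi(b)$, so do its derivatives. This proves existence and part (a).

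\medskip\textit{Stability, exclusion of fast modes:} Equation (\ref{model}) is a smooth ordinary differential equation in $L^\infty(\mathbb R^d)$. The translated and rotated copies of $b$ form a smooth manifold of equilibria. Let $\mathcal K$ be its complexified tangent space at $b$. We use the generalized principle of linearized stability \cite{PSZ}: assertion (b) holds if $0$ is a semisimple eigenvalue of $\mathcal L$ with eigenspace $\mathcal K$, and the rest of the spectrum lies in ${\rm Re}\,\lambda<0$.

Let ${\rm Re}\,\lambda\ge0$ and $\nu=a/(a+\lambda)$. Then $|\nu|\le1$ and $\lambda-\mathcal L=(a+\lambda)(I-\nu\Phi')$. We have $c\sqrt\varepsilon\le a\le C$ everywhere, $a\ge c$ outside $U$, and $\int_Ua^{-1}\le C\log\ell$. On $L^\infty$, the operator $\one_U\Phi'$ is compact and $\one_{U^c}\Phi'$ has norm $O(D)$. So $\lambda-\mathcal L$ is Fredholm of index zero, and only eigenvalues need to be considered.

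Let $\mathcal L\phi=\lambda\phi$ with $\|\phi\|=1$. Then $\phi=\sum g_j+O(\ell^{-c})$, where $g_j=\nu\chi_jW*\phi^j$ is bounded. On $\Omega_j$ we thus have $(1+\lambda/a)g_j/\chi_j=W*g_j+O(\ell^{-c})$. Multiplying by $\bar g_j$ and integrating gives
\[
\lambda\sum_j\int_{\Omega_j}\frac{|g_j|^2}{a\chi_j}+\sum_jQ\big(g_j(\cdot+x_j)\big)=O(\ell^{-c}).
\]
The first sum is at least $c$, and the second is nonnegative by (P2). Hence $\lambda=O(\ell^{-c})$. It remains to prove that
\begin{equation}\label{claim}
{\rm Re}\,\lambda\ge0,\quad\lambda=O(\ell^{-c}),\quad(\mathcal L-\lambda)\phi=k\in\mathcal K\qquad\Longrightarrow\qquad\phi\in\mathcal K .
\end{equation}
This excludes nonzero eigenvalues and gives $\ker\mathcal L^2=\ker\mathcal L=\mathcal K$.

\medskip\textit{Stability, reduction to patch displacements:} On $U_j$ we have, pointwise,
\begin{equation}\label{grad}
\nabla b=B_h\nabla h+B_\eta\nabla\eta=B_h(1-h_j)\psi_j+O(\ell^{-c}).
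\end{equation}
Outside $U$, $|\nabla b|\le C\varepsilon$. Thus $\|\nabla b-\nabla b_*\|=O(\ell^{-c})$. Define the displacements $\zeta_j(\phi)\in\mathbb C^d$ by
\[
\int z_j\,\big(\phi-\zeta_j(\phi)\cdot\nabla b\big)=0 .
\]
An element of $\mathcal K$ has the form $k=(t+\varpi Jx/R)\cdot\nabla b$, with $\varpi=0$ if $d=1$ or $N=1$. Since $\psi_j$ is parallel to $x-x_j$, (\ref{grad}) shows that $\zeta_j(k)=t+\varpi(Jp_j+o(1))$. So $\zeta(\mathcal K)$ converges to the space of rigid displacements. From (\ref{grad}), (\ref{out}) and $k=\Phi'k$ we also get
\[
k=\zeta_j(k)\cdot\nabla b+O(\ell^{-c}|\zeta(k)|)\quad\text{on }U_j,\qquad|k|\le C\varepsilon|\zeta(k)|\quad\text{outside }U .
\]
Introduce the matrices
\[
M_j=\int_{U_j}\frac{\psi_j\otimes\nabla b}{a+\lambda}=\int_{U_j}\frac{B_h(1-h_j)}{a+\lambda}\,\psi_j\otimes\psi_j+O(\ell^{-c}).
\]
The scalar weight has nonnegative real part, which is at least $c$ for $|x-x_j|<\rho/2$. Hence $|M_jv|\ge c|v|$ for all $v\in\mathbb C^d$.

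Suppose that (\ref{claim}) fails along a sequence $\ell\to\infty$. After subtracting an element of $\mathcal K$ and rescaling, we may assume that $\zeta=\zeta(\phi)$ is orthogonal to $\zeta(\mathcal K)$ and that $\|\phi\|=1$. The equation reads
\begin{equation}\label{eig}
\phi=\nu\Phi'\phi-k/(a+\lambda).
\end{equation}
We have $\|1-\nu\|_{L^1(U)}\le C|\lambda|\log\ell$, so $\nu\Phi'=T+O(\ell^{-c})$. Integrating (\ref{eig}) against $\psi_j$ over $U_j$ and using (\ref{adj}) gives $M_j\zeta_j(k)=O(\ell^{-c}(1+|\zeta(k)|))$. Thus $\zeta(k)=O(\ell^{-c})$ and $\phi=T\phi+O(\ell^{-c})$. By (\ref{border}) and (\ref{out}),
\begin{equation}\label{coarse}
\Big\|\phi-\sum_j\zeta_j\cdot\nabla b_j\Big\|=O(\ell^{-c}),\qquad|\zeta|\asymp1,\qquad|\phi|\le C\varepsilon\ \text{ outside }U .
\end{equation}

\textit{Stability, the slow modes:} The errors in (\ref{coarse}) are far larger than the interaction between patches. To remove them, we subtract an exact translation mode of the whole cluster, chosen separately for each patch. Put
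\[
f_j=\phi-\zeta_j\cdot\nabla b,\qquad\omega=\lambda\zeta+\zeta(k),\qquad X=|\omega|+\sum_j\|f_j\|_{L^1(U_j)} .
\]
By orthogonality, $|\lambda|+|\zeta(k)|\le C|\omega|$. Since $\nabla b=\Phi'\nabla b$,
\begin{equation}\label{fj}
f_j=\nu\Phi'f_j-\frac{\lambda\zeta_j\cdot\nabla b+k}{a+\lambda}.
\end{equation}

We first estimate the perturbed seed rain. Let $S=\|DK_s*\phi\|_\infty$. Because $b=O(\varepsilon)$ on $\partial U_j$, we have $\int_{U_j}\phi=O(X+\varepsilon)$. Also $D|\nabla K_s(x)|\le C\min(\varepsilon/\ell,\delta|x|)$. Expanding the kernel about each $x_j$ gives
\[
|DK_s*(\one_U\phi)|\le C\varepsilon(X+\varepsilon)+C\min\big(\varepsilon/\ell,\ \delta(R+|x|)\big).
\]
Outside $U$, (\ref{out}), (\ref{eig}) and (\ref{coarse}) give $|\phi|\le C\varepsilon(e^{-{\rm dist}(x,U)^2}+\varepsilon+X)+CS$. Hence
\[
|DK_s*(\one_{U^c}\phi)|\le C(\varepsilon^2+\varepsilon X+DS).
\]
Together these bounds imply $S\le C\varepsilon(X+1/\ell)$, so $DS\le C(\varepsilon X+\delta)$ by (\ref{scales}). Using both bounds again, with (\ref{rain}), we obtain
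\begin{equation}\label{rainpert}
|DK_s*f_j|\le C\varepsilon X+C\delta(R+|x|).
\end{equation}

By (\ref{out}), (\ref{fj}) and (\ref{rainpert}), the Lemma applies to $f=f_j$ with $E=U\setminus U_j$. In $L^1(U_i)$ we have $f=(\zeta_i-\zeta_j)\cdot\nabla b_i+O(\ell^{-c})$. Insert this, (\ref{in}), (\ref{edge1}) and (\ref{rainpert}) into (\ref{fj}). With the error measured in $L^1(U_j)$, the result is
\[
f^j-\chi_jW*f^j=\chi_j\sum_{i\ne j}W*\big((\zeta_i-\zeta_j)\cdot\nabla b_i\big)-\frac{\omega_j\cdot\nabla b}{a+\lambda}+O(\kappa R+\ell^{-c}X).
\]
Applying (\ref{border}) and summing over $j$ gives $X\le\ell^{o(1)}(\delta+|\omega|)$. Now integrate against $\psi_j$. The matrix $\int\nabla b_j\otimes W*\nabla b_i$ is the Hessian of $V$ at $x_j-x_i$. So (\ref{contact}) yields
\begin{equation}\label{reduced}
M_j\omega_j=-2\kappa R^2\big\{(\mathcal H\zeta)_j+o(1)\big\}+O(\ell^{-c}|\omega|),
\end{equation}
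where $\mathcal H$ is the Hessian of $\mathcal E$ at $y$. Its quadratic form is
\[
\langle\mathcal H\zeta,\zeta\rangle=\sum_{\rm contacts}e^{-\sigma_{ij}(y)}|\sigma_{ij}(\zeta)|^2 .
\]
By (A2), this form vanishes only on rigid displacements. The vector $\zeta$ is asymptotically orthogonal to these, so $\langle\mathcal H\zeta,\zeta\rangle\ge c$. (For $N=1$, orthogonality already contradicts $|\zeta|\asymp1$.)

From (\ref{reduced}), $|\lambda|\le C|\omega|\le C\kappa R^2=o(\sqrt\varepsilon)$. Thus $a+\lambda=a(1+o(1))$ uniformly, and (\ref{edge2}) gives
\[
M_j=M_0\log(1/\varepsilon)\,(I+o(1)),\qquad M_0=e^{-u_0}|h_0'(\rho)||\Omega|/(2\rho)>0 .
\]
Then (\ref{reduced}) shows that $\log(1/\varepsilon)|\omega|=O(\kappa R^2)$. Taking its scalar product with $\zeta$, which is orthogonal to $\zeta(k)$, we find
\[
M_0\log(1/\varepsilon)\,\lambda|\zeta|^2=-2\kappa R^2\big\{\langle\mathcal H\zeta,\zeta\rangle+o(1)\big\}.
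\]
The right side has negative real part, contrary to ${\rm Re}\,\lambda\ge0$. This proves (\ref{claim}) and completes the proof of the theorem. $\square$

\section{Discussion-Conclusion}

The coexistence of stable states with different numbers of patches, suggested by the simulations of \cite{C}, does occur in Eq.~(\ref{model}). It needs no boundaries, environmental inhomogeneity or heavy-tailed kernels. Equation (\ref{force}) displays the mechanism. Root competition supplies the repulsive potential $V$, and the seed rain supplies the restoring term $\kappa x_j$. The seedlings also compete with the patches, but this effect is only $O(\delta R)$. Recruitment at the rim exceeds it by the factor $\log(1/\varepsilon)$.

The conclusion of \cite{BC,T} that patches cannot bind therefore does not extend to the integro-differential model. Our result does not contradict their calculation for the reduced equation. That equation retains only the diffusivity $D\ell^2/4$ of the seeds, while the theorem gives clusters at every diffusivity once the dispersal range is long enough.

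In dimensional form, neighbouring patches lie at the distance
\[
R=2\rho+L_c\sqrt{\log\frac{(\ell/L_c)^{d+2}}{D}}+o(L_c).
\]
To this order it does not depend on the size or shape of the cluster. The estimate used in \cite{C} is $\pi[(L_c^2-L_f^2)/\log(\xi_cL_c^2/\xi_fL_f^2)]^{1/2}$. It contains no dispersal parameter and stays fixed while $R$ diverges, so it does not give the spacing of these clusters.

The results are asymptotic. The theorem holds whenever a regular patch exists, but we have verified that hypothesis only for strong feedbacks. The thresholds for $\beta$ and $\ell$ are not explicit, and the threshold for $\ell$ depends on the packing. We thus cover the parameter ratios estimated for \textit{Festuca orthophylla}, but do not certify the particular numerical values simulated in \cite{C}. Measurements of dispersal distances would help to decide whether this mechanism operates in Andean tussock stands.

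\end{document}
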